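\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\alp}{\alpha}
\newcommand{\kap}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{{\textstyle \frac{1}{2}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\noindent
{\bf\Large \textsf{The maximum binding energy of fermions in a \\
Schwarzschild black hole background}}

\vspace{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how tightly a fermion can be bound to a Schwarzschild
black hole when the coupling $\alp=mM/m_p^2$ is large.  The most
tightly bound states have too little angular momentum for a classical
orbit.  They are governed instead by circular orbits of complex
radius, and we obtain their energies and decay rates in closed form,
with errors of order $\alp^{-2}$.  We prove that the ground state
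energy tends to $(\sqrt3/2-i/6)mc^2$, so the limiting binding energy
is $13.4\%$ of the rest energy.  We also prove a sharp inequality
between energy and decay rate in this limit.  It shows that any fixed
excess over the classical binding energy of $5.7\%$ forces decay on
the Compton time-scale.  Finally, at every coupling and angular
momentum, the real part of the energy exceeds $mc^2/\sqrt3$ in
magnitude.
\end{abstract}

\begin{center}
PACS numbers: 03.65.Ge, 03.65.Pm, 03.65.Sq, 04.70.Bw
\end{center}

\section{Introduction}

A black hole can trap a massive particle in states that are regular at
the horizon and fall off at large distances.  Flux is lost through the
horizon, so the energies are complex.  Such states were described for
scalar particles by Deruelle and Ruffini~\cite{der74}, and for
fermions by Ternov \textit{et al.}~\cite{ter80}.  The fermion spectrum
in a Schwarzschild background was computed numerically by Lasenby
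\textit{et al.}~\cite{las05}.  In this paper we answer a question left
open by that work, which is how large the binding energy can become
for a black hole of astrophysical mass.

The spectrum depends on the particle mass $m$ and black hole mass $M$
through the coupling $\alp$, and on a non-zero integer $\kap$ that
labels the angular momentum.  We write
\begin{equation}
\alp=\frac{mM}{m_p^2}, \qquad L=\frac{\kap}{\alp}, \qquad E=\om-i\nu,
\end{equation}
where $m_p$ is the Planck mass and the energy $E$ is measured in units
of $mc^2$.  Stable classical orbits require $L^2>12$, and have
$\om>\sqrt{8/9}\approx0.943$.  The computations in~\cite{las05} reach
$\alp\approx6$.  They show that the lowest level for each $\kap>0$
passes through a minimum near $\alp=0.58\kap-0.10$, and that the
minima deepen with $\kap$, to about $\om=0.88$.  Similar behaviour was
later found for scalar and vector fields~\cite{dol07,ros12}.

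Analytic work has concentrated on two regimes.  At weak coupling the
spectrum is hydrogen-like, and its fine structure and widths are known
in increasing detail~\cite{dol15,che25,che26}.  When the effective
potential has a well, WKB methods give the levels and tunnelling
rates~\cite{dol15,gra08}, and these methods have recently been taken
to high order~\cite{kon26}.  For scalars there are also implicit
quantisation conditions derived from gauge theory~\cite{ge24}.  But
the energy minima lie near $L=1.7$, where the coupling is strong and
there is no well.  To our knowledge neither their limiting value nor a
lower bound on the spectrum has been established.

We find the lowest levels throughout the range $0<L^2<12$ as
$\alp\to\infty$.  We then show that the smallest value of $|\om|$,
taken over all bound states and all $\kap$, is
\begin{equation}
\om_{\min}=\frac{\sqrt3}{2}+\frac{12^{1/4}-1}{12\sqrt3\,\alp}
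+O(\alp^{-2}).
\label{main}
\end{equation}
Along the way we prove that every finite limit of bound state energies
as $\alp\to\infty$ satisfies
\begin{equation}
\bigl(|\om|^{2/3}+\nu^{2/3}\bigr)^2
\bigl(|\om|^{2/3}-\nu^{2/3}\bigr)\geq\frac89 ,
\label{trade}
\end{equation}
and that equality is reached for every $\nu$.  We also obtain the
bound $|\om|>1/\sqrt3$, which holds at all couplings.  The main
difficulty is that the Hamiltonian is not Hermitian, so no variational
principle is available to rule out lower states.

Several of the tools are borrowed.  The horizon condition is expressed
through monodromy, as in the work of Motl and Neitzke on quasi-normal
modes~\cite{mot03}.  Rotating the radius into the complex plane is the
idea behind complex scaling~\cite{agu71}, and the use of quadratic
identities along complex paths is classical~\cite{hil76}.  Expansion
about a stationary point of the potential is familiar from Schutz and
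Will~\cite{sch85}.  The closest precedent is the work of Festuccia and
Liu~\cite{fes09}, who used complex turning points to find the
quasi-normal modes of heavy fields around anti-de Sitter black holes.
The new ingredient here is a set of explicit contours on which the
estimates hold for all angular momenta at once.

We first rewrite the boundary conditions as a matching condition
inside the horizon, and use this to derive the bound that holds at all
couplings.  We next construct the contours needed at large coupling.
These lead in turn to the spectrum, the inequality~\eqref{trade} and
the ground state.  The final section considers the physical
implications.  We set $G=\hbar=c=1$, and from here on $c$ and $C$
denote positive constants whose values may change from line to line.

\section{The Dirac equation}

Let $x=r/M$, $f=1-2/x$ and $v=(2/x)^{1/2}$.  In the Newtonian gauge
of~\cite{las05} the radial functions $u=(u_1,u_2)^T$ satisfy
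\begin{equation}
(1-v\sigma_1)u'=\Bigl(\frac{\kap}{x}\sigma_3-\alp\sigma_2
+\bigl(i\alp E+\half v'\bigr)\sigma_1\Bigr)u ,
\end{equation}
where the $\sigma_i$ are the Pauli matrices and dashes denote $x$
derivatives.  Positive $\kap$ corresponds to $j=l+\half$.  A bound
state is a non-zero solution that is analytic at $x=2$ and square
integrable.  We take three facts from~\cite{las05}.  The indices at
the horizon are $0$ and $-\half+4i\alp E$.  Current conservation
implies that $\nu>0$ for every bound state.  And the map
\begin{equation}
(u_1,u_2,E,\kap)\mapsto(u_2^\ast,u_1^\ast,-E^\ast,-\kap)
\label{sym}
\end{equation}
takes bound states to bound states.  We can therefore assume either
$\kap>0$ or $\om\geq0$, as convenient.

The substitution
\begin{equation}
(1\mp v)^{1/2}(u_1\pm u_2)
=\exp\Bigl(i\alp E\int\frac{v}{f}\,dx\Bigr)R_{1,2}
\label{subs}
\end{equation}
brings the equations to Chandrasekhar's form~\cite{cha83},
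\begin{align}
fR_1'&=\alp\bigl(iER_1+f^{1/2}(L/x-i)R_2\bigr), \nonumber\\
fR_2'&=\alp\bigl(-iER_2+f^{1/2}(L/x+i)R_1\bigr).
\label{sys}
\end{align}
At infinity the solutions behave as $e^{\pm\alp px}$ times a power of
$x$, where
\begin{equation}
p=(1-E^2)^{1/2}, \qquad \re p>0 .
\end{equation}
The exponent in equation~\eqref{subs} grows only as $x^{1/2}$, so a
bound state is the decaying solution.  By the standard theory of
irregular singular points~\cite[ch.~7]{olv74}, this solution decays
exponentially in every direction with $|\arg(px)|<\pi/2$.

Now continue $R$ to the right half-plane, cut along $0<x\leq2$, and
let $R^\pm$ be its values on the upper and lower sides of the cut.
These have finite limits at the origin, because the
system~\eqref{sys} is regular there in the variable $x^{1/2}$.  For a
bound state, $R_2$ and $R_1$ are analytic functions at the horizon
multiplied by $(x-2)^{-2i\alp E}$ and $(x-2)^{1/2-2i\alp E}$
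respectively.  It follows that
\begin{equation}
R_1^+=-e^{4\pi\alp E}R_1^-, \qquad R_2^+=e^{4\pi\alp E}R_2^-,
\qquad 0\leq x<2 .
\label{match}
\end{equation}

We also need a converse.  Suppose that $\om\neq0$, $\nu>0$, and that
the decaying solution has $R_2^+$ proportional to $R_2^-$.  The two
Frobenius solutions for $R_2$ have indices $-2i\alp E$ and
$\half+2i\alp E$.  On circling the horizon they acquire factors of
different modulus, so $R_2$ must be a multiple of one of them.  If it
were the second, both components of $R$ would vanish at the horizon.
This is impossible, because for real $x>2$
\begin{equation}
f\bigl(|R_1|^2-|R_2|^2\bigr)'=2\alp\nu\bigl(|R_1|^2+|R_2|^2\bigr)>0,
\end{equation}
and $R$ also vanishes at infinity.  The solution is therefore a bound
state.

\section{The energy gap}
\label{gap}

In this section we take $\kap>0$.  Along a path $x(\tau)$, with dots
denoting $\tau$ derivatives, we define
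\begin{equation}
\delta=\dot x/f,\qquad A=\delta f^{1/2},\qquad B=LA/x,\qquad
\Phi=\re\bigl(e^{i\chi}R_1R_2^\ast\bigr),
\end{equation}
where $\chi$ is a real constant.  Equation~\eqref{sys} gives
\begin{equation}
\dot\Phi/\alp=P_1|R_1|^2+P_2|R_2|^2
-2\re(E\delta)\im\bigl(e^{i\chi}R_1R_2^\ast\bigr),
\label{Phidot}
\end{equation}
with
\begin{equation}
P_1=\re\bigl(e^{-i\chi}(B+iA)\bigr),\qquad
P_2=\re\bigl(e^{i\chi}(B-iA)\bigr).
\end{equation}

We apply this identity on the two curves $C_\pm$ defined by
\begin{equation}
x=2(X\pm i\phi),\qquad X=1-\phi\cot\phi,\qquad 0<\phi<\pi ,
\end{equation}
which run from the origin to $+\infty\pm2\pi i$.  On them
$x-2=(2\phi/\sin\phi)e^{\pm i(\pi-\phi)}$, so the tortoise coordinate
$x+2\ln(x/2-1)$ has constant imaginary part.  Taking its real part as
$\tau$ gives $\delta=1$.

The function $X$ satisfies $\phi\,dX/d\phi=X^2-X+\phi^2$, and its
series $X=\phi^2/3+\phi^4/45+\cdots$ has positive coefficients.  Hence
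$X^2-3X+\phi^2=\phi\,dX/d\phi-2X>0$, which says that
\begin{equation}
\re f=1-\frac{X}{X^2+\phi^2}>\frac23 .
\label{ref}
\end{equation}
Next, $\re(f/x^2)$ has the sign of
\begin{equation}
X^4-X^3+\phi^2(3X-\phi^2)>X^4-X^3+\phi^6/15 .
\end{equation}
The right-hand side is clearly positive if $X\geq1$.  If $X<1$ then
$\phi<\pi/2$ and $X<4\phi^2/\pi^2$, and it is positive because
$\pi^6>960$.  The phases of $A$ and $B$ tend to zero at infinity, so
by continuity
\begin{equation}
|\arg A|<\pi/4,\qquad |\arg B|<\pi/4 \qquad\mbox{on $C_\pm$}.
\label{phases}
\end{equation}

Now set $\chi=\pi/4$.  Both $A$ and $B$ then contribute positively to
$P_1$ and $P_2$, and
\begin{equation}
P_1P_2\geq\re(e^{i\pi/4}A)\re(e^{-i\pi/4}A)=\half\re f>\tfrac13 .
\end{equation}
If $\om^2\leq1/3$, equation~\eqref{Phidot} shows that $\Phi$ is
strictly increasing on both curves.  Since $\Phi$ vanishes at
infinity, both of its limits at the origin are negative.  But
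equation~\eqref{match} requires them to have opposite signs.  We
conclude that \emph{for all $\alp>0$ and all $\kap$, every bound state
has}
\begin{equation}
|\om|>1/\sqrt3 .
\label{allgap}
\end{equation}

A refinement of this argument excludes very strongly damped states.
Suppose that $\alp\geq1$, $|\om|\leq1$, and that $\eps=1/\nu$ is
small.  Rotate $C_-$ about the origin through the angle $\eps$, and
$C_+$ through $-\eps$, keeping the same parameter $\tau$.  The rotated
curves still avoid the cut, and $R$ still decays along them.  Let a
subscript $0$ denote values before rotation.  Since
$d\ln f/d\ln x=2/(x-2)$ and $|x_0-2|\geq2$, on the lower curve we have
$\delta=1+O(\eps)$ and
\begin{equation}
\ln\frac{A}{A_0}=i\eps-\frac{i\eps}{x_0-2}+O(\eps^2),\qquad
\ln\frac{B}{B_0}=-\frac{i\eps}{x_0-2}+O(\eps^2).
\end{equation}
The values on the upper curve are the complex conjugates.  In
particular $|\re(E\delta)|\leq D$ for an absolute constant $D$.  We
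set $K=4D$, $S=|A|+|B|$ and $\chi=\pi/4-\eps$.

At the origin on $C_-$ we have $\arg A_0\to-\pi/4$ and
$\arg B_0\to\pi/4$, and to first order the rotation raises these
phases by $3\eps/2$ and $\eps/2$.  Together with
equation~\eqref{phases}, this shows that there is a fixed $\tau_0$
such that, for small $\eps$,
\begin{equation}
P_1\geq S/2,\qquad P_2\geq\eps S/4,\qquad S\geq8K
\qquad(\tau\leq\tau_0).
\end{equation}
On the upper curve the same holds with $P_1$ and $P_2$ interchanged.
For $\tau\geq\tau_0$ the phases are bounded away from $\pm\pi/4$, so
$P_1,P_2\geq cS$.  None of these constants depend on $L$.

We now replace $\Phi$ by
\begin{equation}
\Psi=\Phi+\half\eps\bigl(k_1|R_1|^2-k_2|R_2|^2\bigr).
\end{equation}
On the lower curve $k_2=K$, while $k_1$ rises smoothly from $-K$ at
$\tau=0$ to $K$ at $\tau_0$, and is then constant.  On the upper curve
the roles of $k_1$ and $k_2$ are interchanged.  Since
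$\eps\re(iE\delta)=1+O(\eps)$, we find that
\begin{equation}
\dot\Psi/\alp\geq\sum_{i=1,2}\bigl(P_i+k_i-C\eps\bigr)|R_i|^2
-2(D+\eps KS)|R_1R_2| .
\end{equation}
For $\tau\geq\tau_0$ each diagonal coefficient exceeds $cS+K/2$, and
so exceeds $D+\eps KS$.  For $\tau\leq\tau_0$ both are positive, and
their product is at least
\begin{equation}
\frac S4\Bigl(\frac{\eps S}{4}+\frac K2\Bigr)
\geq\frac{\eps S^2}{16}+K^2>(D+\eps KS)^2
\end{equation}
once $\eps$ is small.  So $\Psi$ increases to zero on both curves.
Equation~\eqref{match} again requires its two limits at the origin to
have opposite signs, which is a contradiction.  \emph{There is
therefore an absolute constant $\nu_1$ such that every bound state
with $\alp\geq1$ and $|\om|\leq1$ has $\nu\leq\nu_1$.}

\section{Complex orbits and contours}
\label{contours}

To study large couplings we eliminate $R_1$ from
equation~\eqref{sys}.  This gives $R_2''+aR_2'=FR_2$, where
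$a=f'/f-b$ and
\begin{align}
F&=\alp^2Q+\frac{i\alp Eb}{f}, &
b&=\frac{1}{x^2f}-\frac{L}{x(L+ix)}, \nonumber\\
Q&=\frac{V-E^2}{f^2}, & V&=f\Bigl(1+\frac{L^2}{x^2}\Bigr).
\end{align}
The function $w=R_2\exp(\half\int a\,dx)$ then satisfies
\begin{equation}
w''=(F+U)w,\qquad U=\half a'+\tfrac14a^2 .
\label{weq}
\end{equation}

The stationary points of the classical potential $V$ are the roots of
$x^2-L^2x+3L^2=0$.  For $0<L^2<12$ these are complex, and we write
\begin{equation}
|L|=\sqrt{12}\cos\theta,\qquad x_c=6\cos\theta\,e^{-i\theta},
\qquad 0<\theta<\pi/2 .
\label{xc}
\end{equation}
At this point $f$ takes the value $f_c=(2-i\tan\theta)/3$, and
$V=E_0^2$ with
\begin{equation}
E_0=(2\cos\theta)^{1/2}e^{i\theta/2}f_c
=\frac{e^{3i\theta/2}+3e^{-i\theta/2}}{3(2\cos\theta)^{1/2}} .
\label{E0}
\end{equation}
Setting $E_0=\om_0-i\nu_0$, the triple angle formulae give
\begin{equation}
\om_0=\frac{(1+\cos\theta)^{3/2}}{3(\cos\theta)^{1/2}},\qquad
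\nu_0=\frac{(1-\cos\theta)^{3/2}}{3(\cos\theta)^{1/2}} .
\label{om0}
\end{equation}
As $\theta$ increases, $\nu_0$ rises from zero to infinity.  The real
part starts at $\sqrt{8/9}$ and has a single, non-degenerate minimum
at $\theta=\pi/3$.  There $|L|=\sqrt3$ and $E_0=\sqrt3/2-i/6$.

A complex stationary point need not have any bearing on the spectrum.
To show that this one does we use contours that we call \emph{wedges}.
A wedge comes in from infinity along the ray $\arg x=-\theta_1$ and
leaves along $\arg x=\theta_2$, with $0<\theta_{1,2}<\pi/2$.  The
corner is replaced by two small circular arcs.  Each is tangent to one
ray, and they meet the real axis at right angles at a common point
close to the origin.  Suppose that both rays lie in the sector
$|\arg(px)|<\pi/2$.  Then by equation~\eqref{match} a bound state
gives a solution of equation~\eqref{weq} that decays at both ends of
the wedge.  For $\om\neq0$ and $\nu>0$ the converse holds as well.

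We use Olver's error bound for the WKB
approximation~\cite[ch.~6, thm~11.1]{olv74}.  Let $F$ and $U$ be
analytic, with $F\neq0$, along a piecewise smooth path on which the
real part of $\xi=\int F^{1/2}dx$ increases.  The path may start at
infinity.  Then equation~\eqref{weq} has a solution
\begin{equation}
w=F^{-1/4}e^{\xi}(1+\varepsilon),\qquad |\varepsilon|\leq e^{\cV}-1,
\label{olver}
\end{equation}
where
\begin{equation}
\cV=\int\bigl|F^{-1/4}(F^{-1/4})''-UF^{-1/2}\bigr|\,|dx| .
\end{equation}
If $\dot x$ is the unit tangent, $\re\xi$ is monotonic provided that
$F\dot x^2$ avoids the half-line $(-\infty,0]$.  When this holds
uniformly along a whole wedge, and $\cV<\ln2$, the solution that
decays at one end grows at the other, and there is no bound state.

To treat all angular momenta together we define
\begin{equation}
\lambda=|L/x|,\qquad q=\frac{Q\dot x^2}{1+\lambda^2}.
\end{equation}
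We regard $q$ as a continuous function of $x$ and $\lambda$ on a
compact set, in which $0\leq\lambda\leq\infty$ and the ends of the
wedge are included.  On a wedge $|L+ix|\geq c(|L|+|x|)$.  So, for
bounded $E$ and uniformly in $L$, the $k$th derivatives of $b$ and $Q$
satisfy
\begin{equation}
b^{(k)}=O(|x|^{-1-k}),\qquad
Q^{(k)}=O\bigl((1+\lambda^2)|x|^{-k}\bigr),
\end{equation}
and $U=O(|x|^{-2})$.  Consider any part of the wedge on which $q$
keeps a fixed distance from $(-\infty,0]$.  For large $\alp$ the real
part of $\xi$ is monotonic there, and the contribution to $\cV$ is at
most $C\alp^{-1}\int|dx|/|x|^2=O(1/\alp)$.  The problem is now to find
wedges on which $q$ avoids this half-line.

On the arcs we write $\dot x=ie^{i\gamma}$.  Since $x$ is small,
\begin{equation}
q=\frac{x+\lambda^2x^\ast}{2(1+\lambda^2)}\,e^{2i\gamma}
\bigl(1+O(x)\bigr).
\end{equation}
On the arc belonging to the angle $\theta_i$ we have
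$|\arg x|\leq\theta_i$ and $|\gamma|\leq\pi/2-\theta_i$.  So
$|\arg q|\leq\pi-\theta_i+O(x)$, and sufficiently small arcs are
always acceptable.

On a ray $\arg x=\psi$ we set $h=e^{i\psi}f=e^{i\psi}-2/|x|$ and
$\zeta=Ee^{3i\psi/2}$.  Then
\begin{equation}
q=\frac{\lambda^2+N}{(1+\lambda^2)f},\qquad
N=e^{2i\psi}-\frac{\zeta^2}{h}.
\end{equation}
Because $\im h=\sin\psi$, we have the identity
\begin{equation}
\sin\psi\,\im N=2\sin^2\!\psi\cos\psi-(\im\zeta)^2
+\frac{\bigl(\im(\zeta^\ast h)\bigr)^2}{|h|^2}.
\label{key}
\end{equation}
At $\lambda=\infty$ the value $q=1/f$ is off the half-line.  For
finite $\lambda$, a value on the half-line requires $N=-\lambda^2-kf$
with $k\geq0$, and hence
\begin{equation}
\sin\psi\,\im N=-2k\sin^2\!\psi/|x|\leq0 .
\label{bad}
\end{equation}
So $q$ avoids the half-line along the entire ray, for every $\lambda$,
provided that
\begin{equation}
\bigl|\im\bigl(Ee^{3i\psi/2}\bigr)\bigr|<|\sin\psi|\,(2\cos\psi)^{1/2}.
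\label{ray}
\end{equation}

Now take $\om\geq0$, with either $\nu>0$, or $\nu=0$ and $\om<1$.
Then $0\leq\arg p<\pi/2$, so any lower ray lies in the sector of
decay.  So does any upper ray satisfying~\eqref{ray}, because
equation~\eqref{key} shows that $N(\infty)=p^2e^{2i\theta_2}$ has
positive imaginary part.  If $\nu>0$ such an upper ray always exists,
since the choice $\theta_2=\frac23|\arg E|$ makes $\zeta$ real.

The link with the complex orbits is that, by equation~\eqref{E0},
\begin{equation}
-\im\bigl(E_0e^{-3i\theta/2}\bigr)=\sin\theta\,(2\cos\theta)^{1/2}.
\label{touch}
\end{equation}
For $E=E_0$ the ray through $x_c$ is therefore the borderline case of
condition~\eqref{ray}.  Equations~\eqref{key} and~\eqref{bad} can then
hold together only where $\im(\zeta^\ast h)=0$.  This quantity is
linear in $1/|x|$ with non-zero slope, so it vanishes at no more than
one point.  That point is $x_c$, where we know that $q$ has a zero.
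Equation~\eqref{bad} then forces $k=0$, which fixes $\lambda$.  We
have therefore constructed a wedge $\Gamma_\theta$, with
$\theta_1=\theta$, on which \emph{$q$ avoids $(-\infty,0]$ for
$E=E_0(\theta)$, except at the single point $x=x_c$,
$\lambda=1/\sqrt3$.}

\section{The energy spectrum}
\label{spectrum}

Let $|L|=\sqrt{12}\cos\theta$ lie in a compact subset of
$(0,\sqrt{12})$.  On $\Gamma_\theta$ we set
\begin{equation}
E=E_0+\rho/\alp,\qquad x=x_c(1+z),\qquad s=\alp^{1/2}z,
\end{equation}
with $\rho$ bounded.  Near $x_c$ the variables $z$ and $s$ are real.
Let $Q_0$ denote $Q$ evaluated at $E_0$.  Using $L^2=x_c^2/(x_c-3)$ we
find that
\begin{equation}
V''(x_c)=\frac{2(x_c-6)}{x_c^3(x_c-3)},\qquad
if_c\,b(x_c)=-\frac{1}{Lx_c}.
\end{equation}
The first of these gives $x_c^2Q_0=\beta^2z^2+O(z^3)$, where
\begin{equation}
\beta=(6\sin2\theta)^{1/2}e^{-i\pi/4}/f_c .
\end{equation}
Since $-\pi/2<\arg f_c<0$, we have $|\arg\beta|<\pi/4$.  We also
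define
\begin{equation}
\Omega=\frac{\beta f_c^2}{x_c^2E_0}
=\frac{(6\sin\theta)^{1/2}}{36\cos^2\theta}\,e^{i(3\theta/2-\pi/4)},
\qquad
\Lambda=\frac1\Omega\Bigl(2\rho+\frac{1}{Lx_c}\Bigr).
\label{Omega}
\end{equation}
The square of $\Omega$ is $(x_c-6)/x_c^4$, so it is the radial
epicyclic frequency of the complex orbit.  In a fixed neighbourhood of
$z=0$, equation~\eqref{weq} becomes
\begin{equation}
\frac{d^2w}{ds^2}=\Bigl(\beta^2s^2-\beta\Lambda+\alp^{-1/2}T(s)
+O\bigl((1+s^4)/\alp\bigr)\Bigr)w,
\label{local}
\end{equation}
where $T$ is an odd cubic polynomial with bounded coefficients.

We must connect this local equation to the conditions at infinity.
Let $d=\min(1,|z|)$.  By the result of section~\ref{contours} and the
bound on $\arg\beta$, we have $|Q_0|\geq cd^2$ and
$|\arg(Q_0\dot x^2)|\leq\pi-c$ along $\Gamma_\theta$.  Also
$F=\alp^2Q_0+O(\alp)$.  Remove the segment $|s|<s_0$, where $s_0$ is
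large and fixed.  Equation~\eqref{olver} then applies on each of the
two remaining pieces, with
\begin{equation}
\cV=O(s_0^{-2})+O(\alp^{-1}\ln\alp).
\end{equation}
The first term comes from $\alp^{-1}\int dz/|z|^3$ and the second from
$U$.  So the solutions $w_\pm$ that decay at the two ends can be
normalized to $1$ at $s=\pm s_0$.  They are then analytic in $\rho$,
and each is bounded on its own piece uniformly in $\alp$.

By equation~\eqref{local}, any sequence of these solutions with
$\alp\to\infty$ has a subsequence that converges, with its first
derivatives, on bounded intervals of $s$.  The limits satisfy
$d^2w/ds^2=(\beta^2s^2-\beta\Lambda)w$ and are bounded as
$s\to\pm\infty$ respectively.  Since $\re\beta>0$ they are the
decaying parabolic cylinder functions, and the normalization fixes
them uniquely.  The Wronskian of $w_\pm$ therefore converges, locally
uniformly in the parameters, to a non-vanishing multiple of
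$1/\Gamma(\half-\half\Lambda)$.  This has simple zeros at
$\Lambda=2n+1$, $n=0,1,\ldots$.  By Hurwitz's theorem there is exactly
one bound state near each of these values, and there are no others in
a bounded range of $\rho$.

To estimate the error, let $H=-d^2/ds^2+\beta^2s^2-(2n+1)\beta$, and
let $\eta_0$ be the Hermite function with $H\eta_0=0$.  The product
$T\eta_0$ is a finite sum of Hermite functions of the opposite parity,
so $H\eta_1=-T\eta_0$ has a solution of the same form.  Let $\eta$ be
$\eta_0+\alp^{-1/2}\eta_1$, cut off smoothly at a fixed small value of
$|z|$.  We multiply equation~\eqref{local} by $\eta$ and integrate by
parts.  The terms of order $\alp^{-1/2}$ cancel, and because the
eigenfunction $w$ is bounded we are left with
\begin{equation}
\beta(\Lambda-2n-1)\int w\eta\,ds=O(1/\alp).
\end{equation}
The integral tends to a non-zero multiple of $\int\eta_0^2\,ds$.  This
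is not zero, as one sees by rotating $\beta^{1/2}s$ to the real axis.
Hence $\Lambda=2n+1+O(1/\alp)$.

We have now shown that \emph{for each $n\geq0$, and all sufficiently
large $\alp$, there is a bound state with}
\begin{equation}
E=E_0+\frac1\alp\Bigl(\bigl(n+\half\bigr)\Omega-\frac{1}{2Lx_c}\Bigr)
+O(\alp^{-2}),
\label{levels}
\end{equation}
\emph{and these are the only bound states with $E-E_0=O(1/\alp)$.}
The result is uniform on compact subsets of $0<|L|<\sqrt{12}$.  The
final term in the bracket is the spin--orbit splitting.  Since
$\re(1/x_c)=1/6$, it shifts the real energy by $-1/(12\kap)$.

\section{Decay rates}
\label{decay}

We now show that the curve $E_0(\theta)$ is the edge of the entire
spectrum.  Take any sequence of bound states with $\alp\to\infty$,
with no restriction on $\kap$, whose energies converge to $\om-i\nu$.
By equation~\eqref{sym} we may take $\om\geq0$.  Choose
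$\theta\in[0,\pi/2)$ so that $\nu_0(\theta)=\nu$, and suppose that
$\om<\om_0(\theta)$.

If $\nu=0$ then $\om<\sqrt{8/9}$, and condition~\eqref{ray} holds for
all small $\psi$ of either sign.  If $\nu>0$ we already have a
suitable upper ray.  For the lower ray we consider
\begin{equation}
\ell(\theta_1)=-\im\bigl(Ee^{-3i\theta_1/2}\bigr)
=\om\sin(3\theta_1/2)+\nu\cos(3\theta_1/2).
\end{equation}
Since $\sin(3\theta/2)>0$, equation~\eqref{touch} gives
$\ell(\theta)<\sin\theta\,(2\cos\theta)^{1/2}$.  If
$\ell(\theta)\geq0$, condition~\eqref{ray} holds with
$\theta_1=\theta$.  Otherwise, since $\ell(\pi/3)=\om\geq0$, there is
an angle between $\theta$ and $\pi/3$ at which $\ell$ vanishes, and we
take this as $\theta_1$.

In every case we have a wedge on which $q$ avoids $(-\infty,0]$ for
all $\lambda$.  By compactness $q$ keeps a fixed distance from this
half-line, and the same is true for all nearby energies.  For large
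$\alp$ there are then no bound states near $\om-i\nu$ for any $\kap$,
contrary to our assumption.  We conclude that
\begin{equation}
|\om|\geq\om_0(\theta)\qquad\mbox{where}\qquad\nu_0(\theta)=\nu .
\label{edge}
\end{equation}

From equation~\eqref{om0} we have
\begin{equation}
\om_0^{2/3}+\nu_0^{2/3}=\frac{2}{(9\cos\theta)^{1/3}},\qquad
\om_0^{2/3}-\nu_0^{2/3}=\frac{2\cos\theta}{(9\cos\theta)^{1/3}} .
\end{equation}
Eliminating $\theta$, we see that \emph{every finite limit of bound
state energies as $\alp\to\infty$ satisfies the
inequality~\eqref{trade}.}  The states~\eqref{levels} approach every
point of the boundary curve, so the inequality cannot be improved.
For $\nu=0$ it reduces to the classical limit set by the innermost
stable orbit.

\section{The ground state}

Choosing $n=0$ in equation~\eqref{levels}, with $\kap$ the integer
nearest to $\sqrt3\,\alp$, gives a state with
$\om=\sqrt3/2+O(1/\alp)$.  To find the ground state we must therefore
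identify all sequences of bound states with $\alp\to\infty$ and
\begin{equation}
0\leq\om\leq\sqrt3/2+C/\alp .
\label{low}
\end{equation}

First, the final result of section~\ref{gap} shows that $\nu$ is
bounded along such a sequence.  Equation~\eqref{edge} then leaves only
one possible limit, so $E\to\sqrt3/2-i/6$.

Second, we must have $|L|\to\sqrt3$.  Otherwise, along a subsequence,
the pair $(x,\lambda)$ would stay away from the one exceptional point
of $\Gamma_{\pi/3}$, and this wedge would exclude the states.

Third, $\rho=\alp(E-E_0)$ must be bounded, where $E_0$ is evaluated at
the actual value of $L$.  We know that $\rho/\alp\to0$, and
equation~\eqref{low} gives $\re\rho\leq C$.  Suppose that
$|\rho|\to\infty$, so that $|\arg(-\rho)|\leq\pi/2+o(1)$.  On
$\Gamma_\theta$, near $x_c$,
\begin{equation}
\frac{x_c^2F}{\alp^2}=\beta^2z^2\bigl(1+O(z)\bigr)
-\frac{2\beta\rho}{\Omega\alp}\bigl(1+O(z)+o(1)\bigr).
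\end{equation}
At $\theta=\pi/3$ we have $\arg\Omega=45^\circ$ and
$\arg\beta=\arctan(\sqrt3/2)-45^\circ\approx-4.1^\circ$.  For small
$z$ the first term therefore has phase close to $-8^\circ$, and the
second has phase between $-140^\circ$ and $42^\circ$.  Their sum stays
in a sector that excludes the negative axis, and its modulus is at
least $c(z^2+|\rho|/\alp)$.  Away from $x_c$ the function $q$ keeps a
fixed distance from the half-line, as before.  So $\re\xi$ is
monotonic on the whole wedge, and
\begin{equation}
\cV\leq\frac C\alp\int\frac{dz}{(z^2+|\rho|/\alp)^{3/2}}+o(1)
=O(1/|\rho|)+o(1).
\end{equation}
This tends to zero, and the states are again excluded.

Every state satisfying~\eqref{low} is therefore one of the
levels~\eqref{levels}, with $n$ bounded and $|L|\to\sqrt3$.  Their
real energies are
\begin{equation}
\om=\om_0+\frac1\alp\Bigl(\bigl(n+\half\bigr)\re\Omega
-\frac{1}{12L}\Bigr)+O(\alp^{-2}).
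\label{reals}
\end{equation}
At $|L|=\sqrt3$ we have $\re\Omega=12^{1/4}/(6\sqrt3)>0$, so the
bracket is smallest for $n=0$ and $L>0$.  The bracket is smooth in
$L$, while $\om_0-\sqrt3/2$ is comparable to $(L-\sqrt3)^2$.  The
minimum over $\kap$ thus occurs at $L=\sqrt3+O(1/\alp)$.  It follows
that \emph{the lowest positive real energy is given by
equation~\eqref{main}, and belongs to a state with}
\begin{equation}
n=0,\qquad\kap=\sqrt3\,\alp+O(1),\qquad\nu=\tfrac16+O(1/\alp).
\end{equation}
The correction in equation~\eqref{main} is approximately
$0.0414/\alp$.  It is positive, so for all sufficiently large $\alp$
every bound state has $|\om|>\sqrt3/2$.

We can also locate the minimum of the $n=0$ level at fixed large
$\kap>0$.  For this we need to differentiate the error term.  Let $L$
range over a small complex disc about $\sqrt3$, put $\alp=\kap/L$, and
multiply $\Gamma_{\pi/3}$ by $x_c(L)/x_c(\sqrt3)$.  The double zero of
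$Q_0$ stays at $z=0$, and the strict inequalities used in
section~\ref{spectrum} persist.  That argument, with $s=\kap^{1/2}z$,
gives a simple zero of the Wronskian which is analytic in $L$ and
satisfies equation~\eqref{levels} uniformly.  By Cauchy's estimate the
$L$ derivatives of the error are also $O(\kap^{-2})$.  For real $L$,
equation~\eqref{reals} reads
\begin{equation}
\om=\om_0+\frac{g-1}{12\kap}+O(\kap^{-2}),\qquad
g=\frac{(2\sin\theta)^{1/2}\cos(3\theta/2-\pi/4)}{\cos\theta}.
\end{equation}
At $L=\sqrt3$ we have $d^2\om_0/dL^2=1/(6\sqrt3)$ and
$dg/dL=-12^{1/4}(7\sqrt3-9)/18$.  The level therefore has a minimum at
\begin{equation}
\alp=\frac{\kap}{\sqrt3}-\frac{12^{1/4}(7-3\sqrt3)}{36}+O(1/\kap)
\approx0.577\kap-0.093 .
\label{pos}
\end{equation}

These formulae contain no free parameters, and can be compared with
the numbers reported in~\cite{las05}.  Equation~\eqref{pos} accounts
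for both coefficients of the empirical fit $\alp=0.58\kap-0.10$.  At
$\alp=5$ equation~\eqref{main} gives $0.874$, against a reported value
of about $0.88$.  Even for the $1S_{1/2}$ state at $\alp=1$,
equation~\eqref{levels} gives $\nu\approx0.29$, against a reported
value of about $0.3$.

\section{Discussion}

We have shown that the greatest binding energy of a fermion in a
Schwarzschild background tends to $1-\sqrt3/2$ of the rest energy as
the coupling grows.  The ground state corresponds to a circular orbit
with half the angular momentum of the innermost stable orbit, at the
complex radius $r=3Me^{-i\pi/3}$.  For an electron and a solar-mass
black hole $\alp$ is of order $10^{15}$, so the limiting values are
the relevant ones.

It was suggested in~\cite{las05} that binding beyond the classical
value might make accretion more efficient.  The extra binding does
survive at large coupling, where the maximum is about $2.3$ times the
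classical figure.  But the inequality~\eqref{trade} shows that it has
a cost.  A state whose energy lies a fixed amount below $\sqrt{8/9}$
has $\nu$ bounded away from zero.  Its lifetime is then at most of the
order of the Compton time $1/m$, which is shorter than the
light-crossing time of the hole by a factor of $\alp$.  In the ground
state the probability decays as $e^{-mt/3}$.  We have not calculated
radiative transition rates, but it seems unlikely that such
short-lived states could add appreciably to the emitted energy.

One question about the Schwarzschild spectrum remains open.  We have
proved that $|\om|>\sqrt3/2$ only for sufficiently large $\alp$, and
at general coupling we have the weaker bound~\eqref{allgap}.  The
published numerical spectra are consistent with the stronger bound
holding at every coupling.  A proof would probably have to make
careful use of the spin.  The correction in equation~\eqref{main} is
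the difference between a zero-point term and a spin--orbit term, and
formally doubling the latter reverses its sign.  This may explain the
binding energy of about $14\%$ found for vector fields~\cite{ros12}.

It would also be valuable to extend this work to the Kerr solution.
Complex circular orbits exist there too, and are natural candidates
for the edge of the spectrum.  The main obstacle is that the angular
eigenvalue depends on the energy and so becomes complex, whereas our
use of the identity~\eqref{key} relies on $L$ being real.

\end{document}
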